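\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\begin{document}

\title{\bf Nonlinear corrections to all orders\\ and long-lived quasi-particles\\ in a weakly nonideal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weakly nonideal Bose gas in a periodic box is considered for any continuous interaction potential of positive type. Smolyakov's series of nonlinear corrections to the Bogolyubov solution of the Heisenberg equation is constructed to all orders, with exact canonical commutation relations and exact conservation of the particle number $N$. The errors are controlled by the excitation energy per particle $\epsilon^2$, so the construction applies to a macroscopic number of quasi-particles. For all densities outside a countable set, it is proved that the energy of each group of modes with commensurate frequencies changes by $O(\epsilon^3N)$ during the time $\epsilon^{-r}$, for every $r$ and uniformly in $N$. For the contact potential with a momentum cutoff and almost all densities, this time is exponentially large in a power of $1/\epsilon$. An example shows that some densities must be excluded.
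\end{abstract}

\section{Introduction}
Bogolyubov's theory \cite{Bog} describes a weakly nonideal Bose gas as a classical condensate accompanied by free quasi-particles. Its original form neither conserves the particle number nor reproduces the canonical commutation relations exactly, and several number-conserving versions have been developed \cite{GA,Gardiner,CD}. Smolyakov \cite{S1} removed the first defect and reduced the second within the Heisenberg equation itself. He included two nonoscillation modes in the linear solution and calculated the first nonlinear correction for the contact potential. The commutation relations then hold through the first order in $\beta=N_0^{-1/2}$, where $N_0$ is the particle number of the background solution. A general potential was treated at the same order in \cite{S2}. The existence of the subsequent corrections and the form of the interaction Hamiltonian were left open in \cite{S1}.

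Rigorous expansions of a different kind are known \cite{GV,BPS,BPPS}, but they concern a bounded number of excitations. For the gas in a periodic box, the recent estimate \cite{BBM} reaches $o(N_0^{1/4})$ excitations and times $o(N_0^{1/2})$. These results do not cover an arbitrary state in which a small but fixed fraction of the gas is excited.

Three results are obtained below. The series of \cite{S1} is constructed to all orders, together with the interaction Hamiltonian (Theorem~\ref{th1}). Its counterpart on the physical Fock space is compared with the exact evolution: for any $\kappa>0$ and $r$, the error is $O(N_0^{-r})$ for times up to $N_0^{r}$ and excitation energies up to $N_0^{1-\kappa}$ (Theorem~\ref{th2}). The main result, Theorem~\ref{th3}, concerns excitation energies $\epsilon^2N_0$, where $\epsilon$ may be independent of $N_0$. It shows that the gas keeps its distribution of quasi-particles over momentum shells for a time longer than any power of $1/\epsilon$.

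The main idea is to keep the condensate operators as they are and to measure smallness by the deviation of the condensate fraction from unity. All corrections are then polynomials, bounded at fixed particle number, and their commutators obey estimates independent of $N_0$. This makes it possible to carry over the Birkhoff normal form method. For classical fields that method was applied to plane waves in \cite{FGL} and, in the energy space, in \cite{BG}. Related normal forms for quantum systems with local interactions are found in \cite{ADHH,Gallone}.

Sections~2 and~3 describe the system and the problem. Section~4 introduces the polynomials, and Section~5 transforms the Hamiltonian. The Heisenberg equation is solved in Section~6, and the approximate integrals of motion are obtained in Section~7. Four appendixes contain the auxiliary estimates and the example.

\section{Setup and equations of motion}
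Let us take a periodic cubic box of side $L$ in any dimension $D$. We put $\hbar=1$ and choose the energy unit so that a free particle with momentum $\vec k_j=2\pi j/L$, $j\in\mathbb Z^D$, has energy $|j|^2$. The field and the potential are
\[
\hat\Psi(\vec x)=L^{-D/2}\sum_j\hat b_je^{i\vec k_j\vec x},\qquad
V(\vec x)=gL^{-D}\sum_qv_qe^{i\vec k_q\vec x},
\]
where $g>0$ and
\begin{equation}\label{v}
v_0=1,\qquad v_q=v_{-q}\ge0,\qquad\sum_qv_q<\infty .
\end{equation}
The contact potential with a cutoff corresponds to $v_q=1$ for $|q|\le q_{\max}$ and $v_q=0$ otherwise. Some cutoff is needed for $D=3$, since already the first correction in \cite{S1} gives a divergent constant upon normal ordering.

As in \cite{S1}, the background frequency $\omega=gN_0/L^D$ is kept fixed and plays the role of the density. The Hamiltonian is
\begin{equation}\label{H}
\hat H=\sum_j|j|^2\hat b_j^\dagger\hat b_j+\frac{\omega}{2N_0}\sum_{q,j,j'}v_q\hat b^\dagger_{j+q}\hat b^\dagger_{j'-q}\hat b_{j'}\hat b_j ,
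\end{equation}
and the Heisenberg equation reads
\begin{equation}\label{Heis}
i\frac{d\hat b_j}{dt}=|j|^2\hat b_j+\frac{\omega}{N_0}\sum_{q,j'}v_q\hat b^\dagger_{j'-q}\hat b_{j'}\hat b_{j-q}.
\end{equation}
For $j\ne0$ the Bogolyubov frequencies and coefficients $c_j,d_j\ge0$ are given by
\begin{equation}\label{gamma}
\gamma_j=\sqrt{|j|^4+2\omega v_j|j|^2},\qquad c_j^2-d_j^2=1,\qquad 2c_jd_j=\frac{\omega v_j}{\gamma_j}.
\end{equation}
In particular, $0\le\gamma_j-|j|^2\le\omega v_j$ and $|j|^2d_j\le\omega v_j/2$.

Let $\hat N=\sum_j\hat b_j^\dagger\hat b_j$. The energy counted from that of the pure condensate is
\[
\hat H'=\hat H-\frac{\omega}{2N_0}\hat N(\hat N-1).
\]
For $N_0\ge1$ and $\beta\le\epsilon\le1$, we denote by $P_\epsilon$ the joint spectral projection onto
\begin{equation}\label{P}
\hat H'\le\epsilon^2N_0,\qquad|\hat N-N_0|\le\epsilon N_0 .
\end{equation}
It commutes with $\hat H$, and $\hat N\le2N_0$ on its range.

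Positive constants $C,c$ may depend on $D,\omega,v$ and on the group of modes under consideration. Dependence on the order of approximation is shown by a subscript. No constant depends on $N_0$, $\epsilon$ or $t$.

\section{Nonlinear corrections and the limits of known results}
The solution sought in \cite{S1} has the form
\begin{equation}\label{series}
\hat\Psi(t,\vec x)=e^{-i\omega t}\Bigl(\sqrt{\omega/g}+\hat\varphi+\sum_{n\ge1}\beta^n\hat\phi_n\Bigr),
\end{equation}
with the linear part
\begin{equation}\label{lin}
L^{D/2}\hat\varphi=i\hat\pi+\Bigl(\frac12-i\omega t\Bigr)\hat\xi+\sum_{j\ne0}e^{i\vec k_j\vec x}\bigl(c_je^{-i\gamma_jt}\hat a_j-d_je^{i\gamma_jt}\hat a_{-j}^\dagger\bigr).
\end{equation}
Here $\hat a_j$ are canonical annihilation operators. The nonoscillation modes (see also \cite{LY}) are $\hat\xi=q_0(\hat a_0+\hat a_0^\dagger)$ and $i\hat\pi=(\hat a_0-\hat a_0^\dagger)/(2q_0)$ with a real $q_0\ne0$, so that $[\hat\xi,\hat\pi]=i$. Only $\hat\phi_1$ was found in \cite{S1,S2}.

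The Bogolyubov spectrum in the present scaling was established in \cite{Seiringer}. For trapped gases, eigenvalues and eigenvectors at a bounded distance from the ground state were expanded to all orders in \cite{BPS}. The dynamics was expanded to all orders in \cite{GV,BPPS}, with constants that grow exponentially in time. Uniform estimates are available in the whole space, where one can use dispersion \cite{NRS}. In a periodic box, the error of the quadratic approximation for $n$ excitations of bounded momentum is at most $Cn^2|t|N_0^{-1/2}$ for a rapidly decreasing $v_q$ \cite{BBM}; that paper also allows some negative $v_q$.

The difficulty at larger $n$ is that the cubic part of the Hamiltonian is of order $\beta n^{3/2}$. For $n\sim\epsilon^2N_0$ it is extensive, and it cannot be treated as a small perturbation of the wave function. We therefore follow observables. The number-conserving Bogolyubov operators are
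\[
\hat\alpha_j=\beta\bigl(c_j\hat b_0^\dagger\hat b_j+d_j\hat b_{-j}^\dagger\hat b_0\bigr).
\]
Let us divide the modes with $v_j>0$ into the finite groups $\Sigma_s=\{j\ne0:\ v_j=s|j|^2\}$, $s>0$, considering only nonempty ones. Inside a group,
\begin{equation}\label{lambda}
\gamma_j=\lambda_s|j|^2,\qquad\lambda_s=\sqrt{1+2\omega s},
\end{equation}
so the frequencies are commensurate for every $\omega$. The energy of the group is $\lambda_s\hat J_s$, where
\begin{equation}\label{J}
\hat J_s=\sum_{j\in\Sigma_s}|j|^2\hat\alpha_j^\dagger\hat\alpha_j .
\end{equation}
If $v_j$ is a nonincreasing function of $|j|$, each group is a shell $|j|=\mathrm{const}$, and $\hat J_s$ is proportional to the number of quasi-particles in this shell.

\section{Polynomials in the field operators}
\subsection{Weights and commutators}
Let us put
\[
h=\beta^2,\qquad z_j=\beta\hat b_j\ \ (j\ne0),\qquad u=z_0=\beta\hat b_0,\qquad y=u^\dagger u-1 .
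\]
We write $u^{(k)}=u^k$ for $k\ge0$ and $u^{(k)}=(u^\dagger)^{-k}$ for $k<0$. The operators $u,u^\dagger,y$ commute with $z_j,z_j^\dagger$ for $j\ne0$, and
\begin{equation}\label{rel}
\begin{gathered}
[z_j,z_{j'}^\dagger]=h\delta_{jj'},\qquad u^\dagger u=1+y,\qquad uu^\dagger=1+y+h,\\
u^{(k)}f(y)=f(y+kh)u^{(k)}.
\end{gathered}
\end{equation}
A \emph{monomial} is an operator
\begin{equation}\label{mono}
X=h^ay^lu^{(k)}W(w),\qquad
W(w)=\sum w(j_1,\dots,j_m;j'_1,\dots,j'_n)\,z^\dagger_{j_1}\cdots z^\dagger_{j_m}z_{j'_1}\cdots z_{j'_n}.
\end{equation}
Here $a,l\ge0$ are integers and all momenta are nonzero. The kernel $w$ is a bounded operator between symmetric tensor powers of $\ell^2(\mathbb Z^D\setminus\{0\})$, independent of $N_0$. The monomial has $m+n$ \emph{legs}, \emph{weight} $p=2a+l+m+n$ and \emph{charge} $k+n-m$. Monomials of zero charge are called neutral; they commute with $\hat N$. Giving the weight two to $h$ is customary in semiclassical normal forms \cite{CV}.

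A polynomial is a finite sum of monomials. A series is a formal sum with finitely many monomials of each weight. A polynomial, regarded as an operator for all $N_0$, determines its kernels. Indeed, $k$ is the decrease of $\hat b_0^\dagger\hat b_0$, normally ordered terms with different $(m,n)$ are independent, and $h$ and $y$ take infinitely many values. We write $A^{[p]}$ for the part of weight $p$ and $A^{\le R}$ for the part of weight at most $R$. The sum of the operator norms of all kernels of $A$ is denoted by $\|A\|_*$.

Relations \eqref{rel} and Wick's theorem give
\begin{align}\nonumber
XX'={}&h^{a+a'}y^l(y+kh)^{l'}\prod_{i=1}^{\mu}(1+y+t_ih)\;u^{(k+k')}\\\label{prod}
&\times\sum_{\nu\ge0}\nu!\binom n\nu\binom{m'}\nu h^\nu\,W(w\circ_\nu w').
\end{align}
Here $\mu=\min(|k|,|k'|)$ if $kk'<0$ and $\mu=0$ otherwise, and the $t_i$ are integers with $|t_i|\le|k|$. The kernel $w\circ_\nu w'$ is the symmetrized composition of $w$ and $w'$ in $\nu$ tensor factors, so $\|w\circ_\nu w'\|\le\|w\|\|w'\|$ (cf.\ \cite{AN}).

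The terms of \eqref{prod} without an additional power of $h$ are symmetric under $X\leftrightarrow X'$. Hence
\[
\{X,X'\}=h^{-1}[X,X']
\]
is again a polynomial. Its weights are at least $p+p'-2$. The terms of exactly this weight arise only from contractions of $z$ with $z^\dagger$, with $y$ treated as a number and $u$ as a phase.

For $R\ge3$ and $0<\rho\le1/R$, let us define
\begin{equation}\label{norm}
|X|=\rho^{p-2}R^{-2a}\|w\|
\end{equation}
and extend this norm to polynomials by summation. Then
\begin{equation}\label{convert}
\rho^{p-2}R^{-p}\|A^{[p]}\|_*\le|A^{[p]}|\le\rho^{p-2}\|A^{[p]}\|_* .
\end{equation}
It is shown in Appendix~A that, for $p,p'\le R$ and charges $0,\pm1$,
\begin{equation}\label{bracket}
|\{X,X'\}|\le C(p+1)(p'+1)|X||X'| .
\end{equation}
For other fixed charges only the constant changes.

The kinetic term $K=\sum_j|j|^2z_j^\dagger z_j$ has an unbounded kernel and needs a separate convention. The bracket with $K$ multiplies the entries of a kernel by $\sum|j_i|^2-\sum|j_i'|^2$. We call $A$ \emph{regular} if the kernels of $\{K,A\}$ are bounded. Products and brackets of regular elements are regular by the Leibniz rule.

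Let $T$ be a neutral regular series with weights at least two. The map $\ad T=\{T,\cdot\}$ does not lower weights. By \eqref{bracket}, it is bounded after truncation at any fixed weight, also in the norm $|A|+|\{K,A\}|$. Thus $e^{-\ad T}$ is well defined on series and preserves regularity. We also put
\begin{equation}\label{expK}
e^{-\ad T}K=K+\sum_{n\ge1}\frac{(-\ad T)^{n-1}}{n!}\{K,T\}.
\end{equation}
Since $\ad T$ is a derivation, its exponential preserves products and brackets, including brackets of $K$ with regular elements. If $T^\dagger=-T$, it also preserves Hermitian conjugation.

\subsection{Estimates on states of small energy}
Let
\[
\cN=\sum_{j\ne0}\hat b_j^\dagger\hat b_j,\qquad\zeta=h\hat N-1=y+h\cN,\qquad\cM=h(\cN+1)+\zeta^2 .
\]
For $\hat N\le2N_0$ one has $h\le\cM\le4$. In Appendix~B it is proved that, for such states and for monomials of weight $p\ge1$ and charge $0,\pm1$,
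\begin{equation}\label{eval}
\|X\psi\|\le(Cp)^p\|X\|_*\|\cM^{p/2}\psi\|,\qquad\|\cM^{p/2}P_\epsilon\|\le(Cp)^{p/2}\epsilon^p .
\end{equation}
Consequently,
\begin{equation}\label{evalP}
\|A^{[p]}P_\epsilon\|\le(Cp^2\epsilon)^p\|A^{[p]}\|_* .
\end{equation}
Thus the weight counts powers of $\epsilon$, whatever the value of $N_0$.

\section{Calculating the nonlinear corrections to all orders}
\subsection{Quadratic terms}
Separating the condensate in \eqref{H}, we get the exact identity $\sH:=h\hat H'=K+\sV$, where
\begin{align}\nonumber
\sV={}&\omega\sum v_j\Bigl((1+y)z_j^\dagger z_j+\frac12\bigl(u^2z_j^\dagger z_{-j}^\dagger+\text{h.c.}\bigr)\Bigr)\\\label{V}
&+\omega\sum v_q\bigl(uz^\dagger_{j+q}z^\dagger_{-q}z_j+\text{h.c.}\bigr)+\frac\omega2\sum v_qz^\dagger_{j+q}z^\dagger_{j'-q}z_{j'}z_j .
\end{align}
In these sums $q$ and the momenta of all legs are nonzero. The kernels are bounded by \eqref{v}; the last two are compressions of multiplication by a bounded function. So $\sV$ is a neutral polynomial with weights $2,3,4$.

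Let us use the number-conserving Bogolyubov generator (cf.\ \cite{Seiringer,BBCS})
\begin{equation}\label{B}
B=\frac12\sum_{j\ne0}\sigma_j\bigl(u^{\dagger2}z_jz_{-j}-u^2z_j^\dagger z_{-j}^\dagger\bigr),\qquad\sinh\sigma_j=d_j .
\end{equation}
It is regular because $|j|^2\sigma_j$ is square summable. Up to terms of weight at least two,
\begin{equation}\label{rot}
e^{\mp\ad B}z_j=c_jz_j\mp d_ju^2z_{-j}^\dagger\quad(j\ne0),\qquad e^{\mp\ad B}u=u .
\end{equation}
At weight two the usual Bogolyubov calculation therefore applies:
\begin{equation}\label{step1}
e^{-\ad B}\sH=he_B+H_0+\sW,\qquad H_0=\sum_{j\ne0}\gamma_jz_j^\dagger z_j .
\end{equation}
Here $e_B=\frac12\sum_{j\ne0}(\gamma_j-|j|^2-\omega v_j)\le0$, and $\sW$ is a Hermitian neutral series with weights at least three.

After truncation at weight $R$, inequality \eqref{bracket} gives
\begin{equation}\label{adB}
|e^{\pm\ad B}A|\le e^{CR}|A| .
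\end{equation}
Together with \eqref{expK}, this gives $|\sW^{\le R}|\le e^{CR}$. Let us take $R=p$ and $\rho=1/p$. By \eqref{convert},
\begin{equation}\label{Wbound}
\|\sW^{[p]}\|_*\le e^{Cp}p^{2p-2}\le(Cp^2)^{p-2},\qquad p\ge3 .
\end{equation}

\subsection{Higher-order terms}
The bracket with $H_0$ multiplies each entry of a kernel by
\begin{equation}\label{Omega}
\Omega=\gamma_{j_1}+\dots+\gamma_{j_m}-\gamma_{j'_1}-\dots-\gamma_{j'_n}.
\end{equation}
These numbers may be arbitrarily small. Let us fix any sequence of resonance widths $1\ge\delta_0\ge\delta_1\ge\dots>0$. We define two maps $\Pi$ and $G$, which multiply the entries of a kernel with $m+n$ legs by
\begin{equation}\label{filter}
\Pi:\ \max\Bigl(1-\frac{\Omega^2}{\delta^2},0\Bigr),\qquad G:\ \frac{\Omega}{\max(\Omega^2,\delta^2)},\qquad\delta=\delta_{m+n}.
\end{equation}
Then
\begin{equation}\label{hom}
\{H_0,GY\}=Y-\Pi Y .
\end{equation}

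Multiplication of the entries by $e^{it\Omega}$ preserves the operator norm of a kernel. Hence multiplication by $f(\Omega)=\int\tilde f(t)e^{it\Omega}dt$ has norm at most $\|\tilde f\|_{L^1}$, a device familiar from \cite{HW}. For $\delta=1$, both functions in \eqref{filter} are square integrable together with their derivatives, so their Fourier transforms are integrable. By scaling, on weights up to $R$,
\begin{equation}\label{PiG}
|\Pi Y|\le C|Y|,\qquad|GY|\le C\delta_R^{-1}|Y| .
\end{equation}
The same argument bounds $\{H_0,\Pi Y\}$. Since $H_0-K$ has a bounded kernel, $\Pi Y$ and $GY$ are regular.

Now let us put $S=-GY$, where $Y$ is an unknown series with weights at least three. From \eqref{hom} we get
\[
e^{-\ad S}(H_0+\sW)=H_0-(1-\Pi)Y+\sW+Q(Y),
\]
where
\[
Q(Y)=\sum_{n\ge1}(\ad GY)^n\Bigl(\frac{\sW}{n!}-\frac{(1-\Pi)Y}{(n+1)!}\Bigr).
\]
It is therefore sufficient to solve
\begin{equation}\label{rec}
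Y=\sW+Q(Y).
\end{equation}
The part of $Q(Y)$ of weight $p$ contains only parts of $Y$ of smaller weight. So \eqref{rec} is a recursion with a unique solution. Since $Q(Y)^\dagger=Q(Y^\dagger)$, this solution is Hermitian, and $S^\dagger=-S$. All the operations conserve charge and momentum. With
\[
\cT=e^{-\ad S}e^{-\ad B},\qquad Z=\Pi Y,
\]
we arrive at
\begin{equation}\label{NF}
\cT\sH=he_B+H_0+Z .
\end{equation}
The series $Z$ is the interaction Hamiltonian of the quasi-particles. Its weights are at least three, and its kernels have only entries with $|\Omega|<\delta_{m+n}$.

It remains to estimate the solution. Let us truncate at weight $R$ and choose
\begin{equation}\label{rho}
\rho=c_*\delta_RR^{-4}
\end{equation}
with a small constant $c_*$, independent of $R$ and of the widths. By \eqref{Wbound},
\[
|\sW|\le\sum_{p=3}^R(CR^2\rho)^{p-2}\le Cc_*\delta_RR^{-2}.
\]
Suppose that $|Y|\le2|\sW|$. By \eqref{bracket} and \eqref{PiG}, the norm of $\ad GY$ is then at most $Cc_*$. Hence $|Q(Y)|\le C(e^{Cc_*}-1)|\sW|\le|\sW|$ for small $c_*$.

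Thus the iterations of \eqref{rec}, started from zero, stay in the ball $|Y|\le2|\sW|$. They reach the truncated solution after finitely many steps. Therefore $|S|+|Z|\le C$, and $\ad S$ has norm at most one. Together with \eqref{adB}, this gives
\begin{equation}\label{Tbound}
|(\cT^{\pm1}A)^{\le R}|\le e^{CR}|A|
\end{equation}
for neutral $A$ with weights between $2$ and $R$.

\section{Solving the Heisenberg equation}
\subsection{The series with nonoscillation modes}
Since $\cT\zeta=\zeta$, equation \eqref{NF} gives
\[
\sH_{\rm eff}:=\cT(h\hat H)=\frac\omega2(1+\zeta)(1+\zeta-h)+he_B+H_0+Z .
\]
The weight-preserving part of $\ad\sH_{\rm eff}$ multiplies kernel entries by $\Omega$ minus $\omega$ times the charge. The remaining part raises the weight. The Dyson series for $\Gamma_t=e^{it\ad\sH_{\rm eff}}$ thus has finitely many terms at each weight. It defines automorphisms which preserve Hermitian conjugation.

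For all $j$, including $j=0$, let us put $\Phi_j=\cT z_j$. These series are regular, and
\begin{equation}\label{formalHeis}
\frac d{dt}\Gamma_t\Phi_j=i\Gamma_t\cT\{h\hat H,z_j\}.
\end{equation}
Since $\Gamma_t\cT$ preserves products, \eqref{formalHeis} is equation \eqref{Heis} for $\beta^{-1}\Gamma_t\Phi_j$, and the commutation relations hold exactly. The infinite momentum sums cause no difficulty. Their partial sums have bounded, weakly convergent kernels, and composition with a fixed kernel, norm-convergent exponentials and time integration all preserve such convergence.

To pass to the operators of \eqref{lin}, let us use the number--phase substitution (cf.\ \cite{GA,Gardiner})
\begin{equation}\label{subst}
y\to\hat y=\beta\hat\xi-\beta^2\sum_{j\ne0}\hat a_j^\dagger\hat a_j,\qquad
u\to e^{i\beta\hat\pi}\sqrt{1+\hat y},\qquad z_j\to\beta e^{i\beta\hat\pi}\hat a_j\quad(j\ne0),
\end{equation}
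where the right-hand sides are expanded in $\beta$. We have
\[
e^{i\beta\hat\pi}\hat y=(\hat y+h)e^{i\beta\hat\pi},\qquad\hat a_j\hat y=(\hat y-h)\hat a_j .
\]
Hence the images of $z_j$ and $u$ satisfy \eqref{rel} and commute with each other as required. So the substitution preserves \eqref{prod}. A monomial of weight $p$ becomes $O(\beta^p)$, and the coefficient of $\beta^n$ has degree at most $n$. Also, $\zeta\to\beta\hat\xi$.

By \eqref{rot}, up to terms of weight at least two,
\begin{align*}
\Gamma_t\Phi_0&=e^{-i\omega t}(1-i\omega t\zeta)u,\\
\Gamma_t\Phi_j&=e^{-i\omega t}\bigl(c_je^{-i\gamma_jt}z_j-d_je^{i\gamma_jt}u^2z_{-j}^\dagger\bigr),\qquad j\ne0.
\end{align*}
Under \eqref{subst} these expressions give the background solution and precisely the linear part \eqref{lin}. We have proved the following.

\begin{theorem}\label{th1}
For every $\omega>0$ there is a formal series \eqref{series}, with linear part \eqref{lin}, which satisfies the Heisenberg equation and the canonical commutation relations at every order in $\beta$. Each Fourier component of $\hat\phi_n$ is a polynomial of degree at most $n+1$ in $\hat a_j,\hat a_j^\dagger$ with bounded kernels. For this solution, to all orders,
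\begin{gather*}
\hat N=N_0+\sqrt{N_0}\,\hat\xi,\qquad\hat{\vec P}=\sum_{j\ne0}\vec k_j\hat a_j^\dagger\hat a_j,\\
\hat H=\frac{\omega\hat N(\hat N-1)}{2N_0}+e_B+\sum_{j\ne0}\gamma_j\hat a_j^\dagger\hat a_j+N_0Z,
\end{gather*}
where $Z=\Pi Y$ is given by \eqref{rec} and \eqref{subst}.
\end{theorem}

\subsection{Comparison with the exact solution}
Let us return to the physical Fock space, where $\hat N$ is an integer. Fix $R\ge3$. Let $S_R$ be the anti-Hermitian part of $S^{\le R}$, and $Z_R$ the Hermitian part of $Z^{\le R}$. They differ from $S$ and $Z$ only by weights above $R$. We define
\begin{equation}\label{U}
\hat U=e^{B/h}e^{S_R/h},\qquad
\hat H_R=\frac{\omega\hat N(\hat N-1)}{2N_0}+e_B+\sum_{j\ne0}\gamma_j\hat b_j^\dagger\hat b_j+N_0Z_R .
\end{equation}
At fixed $\hat N$ the operators $B,S_R,Z_R$ are bounded. So $\hat H_R$ is self-adjoint, and $\hat U$ is unitary and commutes with the particle number and the momentum. In particular, the quasi-particle operators $\hat U\hat b_j\hat U^\dagger$ obey the canonical commutation relations exactly.

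Appendix~C compares the actual conjugation by $e^{T/h}$ with the series $e^{-\ad T}$. Applying it to $T=B$ and then to $T=S_R$, we get, for $\hat N\le2N_0$,
\begin{align}\label{errH}
\|(\hat U^\dagger\hat H\hat U-\hat H_R)\psi\|&\le C_RN_0\|\cM^{(R+1)/2}\psi\|,\\\label{errz}
\|(\hat U^\dagger z_j\hat U-\Phi_j^{\le R-1})\psi\|&\le C_R\|\cM^{R/2}\psi\| .
\end{align}
In the second line we used that the bracket of $S-S_R$ with $z_j$, including $z_0$, has weights at least $R$. Appendix~C and \eqref{eval} also give $\|\cM^{p/2}\hat U^\dagger P_\epsilon\|\le C_R\epsilon^p$ for $p\le R+1$.

It follows that $\|(\hat H-\hat U\hat H_R\hat U^\dagger)P_\epsilon\|\le C_RN_0\epsilon^{R+1}$. The exact evolution preserves the range of $P_\epsilon$, so Duhamel's formula yields \eqref{dyn} below. Next, in $e^{i\hat Ht}z_je^{-i\hat Ht}P_\epsilon$ we replace $z_j$ by $\hat U\Phi_j^{\le R-1}\hat U^\dagger$, at the cost $C_R\epsilon^R$. The latter operator has norm at most $C_R$ for $\hat N\le2N_0$. Replacing the two exponentials by means of \eqref{dyn} and its adjoint gives \eqref{field}.

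\begin{theorem}\label{th2}
For every $\omega>0$, any widths $\delta_n$ and any $R\ge3$, there is a constant $C_R$ such that, for all $N_0\ge1$, $\beta\le\epsilon\le1$, $t$ and $j$,
\begin{gather}\label{dyn}
\bigl\|\bigl(e^{-i\hat Ht}-\hat Ue^{-i\hat H_Rt}\hat U^\dagger\bigr)P_\epsilon\bigr\|\le C_R|t|N_0\epsilon^{R+1},\\\label{field}
\bigl\|P_\epsilon\bigl(\beta\hat b_j(t)-\hat Ue^{i\hat H_Rt}\Phi_j^{\le R-1}e^{-i\hat H_Rt}\hat U^\dagger\bigr)P_\epsilon\bigr\|\le C_R\bigl(\epsilon^R+|t|N_0\epsilon^{R+1}\bigr).
\end{gather}
\end{theorem}

In particular, if $\epsilon^2\le N_0^{-\kappa}$ and $|t|\le N_0^r$, both errors are $O(N_0^{-r})$ for sufficiently large $R$. For fixed $\epsilon$ the factor $N_0$ makes these estimates useless. The next section avoids this factor by working directly with the integrals of motion.

\section{Operators of the approximate integrals of motion}
\subsection{Small denominators}
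Let us call $\omega$ \emph{nonresonant} if the numbers $1$ and $\lambda_s$ of \eqref{lambda} are linearly independent over the rationals. The functions $\lambda_s(\omega)$ have distinct branch points $-1/(2s)$. Hence they and the constant function are linearly independent over the reals. Each nontrivial rational combination is then a nonzero analytic function of $\omega>0$ and has at most countably many zeros. So the resonant values of $\omega$ form a countable set.

Put $K_s=\sum_{j\in\Sigma_s}|j|^2z_j^\dagger z_j$. The bracket with $K_s$ multiplies a kernel entry by the integer
\[
\Delta_s=\sum_{j_i\in\Sigma_s}|j_i|^2-\sum_{j'_i\in\Sigma_s}|j'_i|^2 .
\]
The frequency \eqref{Omega} is an integer plus $\sum_s\Delta_s\lambda_s$. For nonresonant $\omega$ and fixed $s,n$, we claim that
\begin{equation}\label{gap}
\inf\bigl\{|\Omega|:\ \text{at most $n$ legs},\ \Delta_s\ne0\bigr\}>0 .
\end{equation}
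The following argument is a qualitative version of an observation in \cite{BG}.

Suppose that $\Omega\to0$ along a sequence of such entries. On a subsequence, the numbers of incoming and outgoing legs are fixed, and each momentum is either constant or tends to infinity. Momenta of the second kind eventually leave the finite set $\Sigma_s$. Their contribution to $\Omega$ is an integer plus $o(1)$, because $\gamma_j-|j|^2\to0$. The constant momenta must therefore contribute exactly an integer. But their contribution contains $\lambda_s$ with the nonzero coefficient $\Delta_s$, which contradicts nonresonance. This proves \eqref{gap}.

Let $\delta_n$ be the smaller of $1$ and the infimum \eqref{gap}. Then all nonzero entries of $Z$ have $\Delta_s=0$, that is,
\begin{equation}\label{comm}
\{H_0+Z,K_s\}=0 .
\end{equation}

Suppose now that only finitely many $v_q$ are nonzero, and let $M$ be the number of groups. We use the following consequence of the Kleinbock--Margulis theorem \cite{KM}. If $f_1,\dots,f_M$ are real analytic on an interval and $1,f_1,\dots,f_M$ are linearly independent, then for almost every $\omega$ there is $c>0$ such that
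\[
\Bigl|n_0+\sum_in_if_i(\omega)\Bigr|\ge c\,\bigl(\max_{i\ge1}|n_i|\bigr)^{-M-1}
\]
for all integers $n_0,\dots,n_M$ with $(n_1,\dots,n_M)\ne0$. An entry with $n$ legs has $|\Delta_s|\le Cn$ for all $s$. So, for almost every $\omega$, relation \eqref{comm} holds for all groups at once with
\begin{equation}\label{dio}
\delta_n=c\,(n+1)^{-M-1}.
\end{equation}

\subsection{Conservation of the energies of the groups}
Let us fix a group, choose the widths so that \eqref{comm} holds, and put
\[
I=\cT^{-1}K_s .
\]
This is a regular neutral series, and $\{\sH,I\}=0$ by \eqref{NF} and \eqref{comm}. By \eqref{rot}, its part of weight two coincides with that of the polynomial $h\hat J_s$.

Taking $R=p$ in \eqref{Tbound} and using \eqref{convert} and \eqref{rho}, we get
\[
\|I^{[p]}\|_*\le(Cp^5/\delta_p)^{p-2},\qquad p\ge3 .
\]
Let $x_p=C_*p^7\epsilon/\delta_p$, where $C_*$ is a sufficiently large constant. Then \eqref{evalP} gives
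\begin{equation}\label{close}
\|(I^{\le R}-h\hat J_s)P_\epsilon\|\le C\epsilon^3+\epsilon^2\sum_{p=3}^Rx_p^{p-2}.
\end{equation}

Let $R\ge4$. The bracket with $K$ preserves weights, and the bracket with $\sV$ does not lower them. Since $\{\sH,I\}=0$, the polynomial $\{\sH,I^{\le R}\}$ is exactly the part of $\{\sV,I^{\le R}\}$ with weights above $R$. By \eqref{prod}, these weights do not exceed $4R$. By \eqref{bracket} and \eqref{Tbound}, its norm \eqref{norm} is at most $e^{CR}$, with $\rho$ given by \eqref{rho}. Using \eqref{convert} and \eqref{evalP}, we find
\begin{equation}\label{slow}
\|\{\sH,I^{\le R}\}P_\epsilon\|\le\sum_{p=R+1}^{4R}e^{CR}\bigl(CR^3\epsilon/\rho\bigr)^p\le2x_R^{R+1},
\end{equation}
provided that $x_R\le1/2$.

At fixed $\hat N$, both $I^{\le R}$ and its commutator with $\hat H$ are bounded, and $[\hat H,I^{\le R}]=\{\sH,I^{\le R}\}$. Let us integrate the Heisenberg equation for $I^{\le R}$ and use that $P_\epsilon$ commutes with $\hat H$. For $\hat J_s(t)=e^{i\hat Ht}\hat J_se^{-i\hat Ht}$, inequalities \eqref{close} and \eqref{slow} give
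\begin{equation}\label{master}
\|(\hat J_s(t)-\hat J_s)P_\epsilon\|\le CN_0\Bigl(\epsilon^3+\epsilon^2\sum_{p=3}^Rx_p^{p-2}+|t|x_R^{R+1}\Bigr),\qquad x_R\le\frac12 .
\end{equation}

It remains to choose $R$. For nonresonant $\omega$ and an integer $r\ge2$, take $R=r+2$. For small $\epsilon$ and $|t|\le\epsilon^{-r}$, the right-hand side of \eqref{master} is at most $C_r\epsilon^3N_0$.

In the case \eqref{dio} we have $x_p\le C_1p^{M+8}\epsilon$. Take for $R$ the integer part of $(2C_1\epsilon)^{-1/(M+8)}$. For small $\epsilon$ we have $R\ge4$, and
\[
\sum_{p=3}^Rx_p^{p-2}\le C_1\epsilon\sum_{p\ge3}p^{M+8}2^{3-p}\le C\epsilon,\qquad x_R^{R+1}\le2^{-R-1}.
\]
The last term in the brackets in \eqref{master} is then at most $C\epsilon^3$ for $|t|\le\exp(c\epsilon^{-1/(M+8)})$ with a small $c$.

Finally, if $\epsilon$ is not small, the desired estimates follow from $\|\hat J_sP_\epsilon\|\le C\epsilon^2N_0$, which is a case of \eqref{evalP}. This completes the proof of the main result.

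\begin{theorem}\label{th3}
Let $v$ satisfy \eqref{v}, and let the dimension be arbitrary.

(a) If $\omega$ is nonresonant, which excludes only countably many values, then for every group $\Sigma_s$ and every $r$ there is $C_r$ such that
\begin{equation}\label{mainA}
\|(\hat J_s(t)-\hat J_s)P_\epsilon\|\le C_r\epsilon^3N_0\qquad\text{for }|t|\le\epsilon^{-r}.
\end{equation}

(b) If only finitely many $v_q$ are nonzero and there are $M$ groups, then for almost every $\omega>0$ there are $C,c>0$ such that, for all groups,
\begin{equation}\label{mainB}
\|(\hat J_s(t)-\hat J_s)P_\epsilon\|\le C\epsilon^3N_0\qquad\text{for }|t|\le\exp\bigl(c\,\epsilon^{-1/(M+8)}\bigr).
\end{equation}

Both estimates hold for all $N_0\ge1$ and all $N_0^{-1/2}\le\epsilon\le1$, with constants independent of $N_0$ and $\epsilon$.
\end{theorem}

These are estimates in the operator norm, so they apply to every state satisfying \eqref{P}. No coherence or factorization of the state is assumed. The available energy is $\epsilon^2N_0$, and only a fraction $O(\epsilon)$ of it can enter or leave a given group.

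Some condition on $\omega$ is necessary. Appendix~D shows that, for the contact potential with $q_{\max}=1$ and $\omega=3/2$, the bound $C\epsilon^3N_0$ fails already at a time of order $1/\epsilon$.

\section{Conclusion}
The series proposed in \cite{S1} exists to all orders. Its terms and the interaction Hamiltonian follow from the single recursion \eqref{rec}. The commutation relations and the conservation of the particle number need no separate verification, since each step is a canonical transformation commuting with $\hat N$.

The same recursion controls the gas far beyond the regime of a few excitations. At a nonresonant density, decay and scattering of quasi-particles cannot redistribute a fixed small energy per particle among the groups within any time polynomial in $1/\epsilon$. This remains true however large the particle number is.

Convergence of the series is not claimed. The box is fixed and cubic, and the constants depend on it, so the results do not concern the thermodynamic limit. The contact potential without a cutoff is not covered. Redistribution inside a group is not restricted by Theorem~\ref{th3}, and no attempt has been made to optimize the exponent in \eqref{mainB}.

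\section*{Appendix~A}
The factor containing $u$ and $y$ in \eqref{prod} follows from the last relation in \eqref{rel} and from
\[
u^ku^{\dagger k}=\prod_{i=1}^k(1+y+ih),\qquad u^{\dagger k}u^k=\prod_{i=0}^{k-1}(1+y-ih),
\]
where $i$ is a summation index.

To prove \eqref{bracket}, let us assign the value $\rho$ to $y$ and to each leg. We assign $\eta=\rho^2/R^2$ to $h$, the value $1$ to $u^{(k)}$, and $\|w\|$ to a kernel. A monomial $X$ then has the value $\rho^2|X|$. The values of all terms of \eqref{prod}, taken with positive signs, add up to at most $\rho^4|X||X'|F(\eta)$, where
\[
F(\eta)=(1+|k|\eta/\rho)^{l'}(1+\rho+|k|\eta)^\mu e^{nm'\eta/\rho^2}.
\]
This is a majorant term by term in $\eta$. The terms that cancel in the commutator account for $F(0)$.

For charges $0,\pm1$ we have $|k|\le p+1$ and $\mu\le|k'|\le p'+1$. Since $\rho\le1/R$, it follows that $F(0)=(1+\rho)^\mu\le e^2$ and
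\[
F(\eta)-F(0)\le e^2\bigl(e^{3(p+1)(p'+1)/R^2}-1\bigr)\le C(p+1)(p'+1)R^{-2}.
\]
The same estimate holds for $X'X$. The value of $[X,X']$ is $\rho^2\eta|\{X,X'\}|$, and $\rho^2\eta=\rho^4R^{-2}$. This gives \eqref{bracket}.

\section*{Appendix~B}
Let $\hat N\le2N_0$, and consider a joint eigenspace of $\hat N$ and $\cN$. On it,
\[
\|W(w)\|\le\|w\|\bigl(h(\cN+m)\bigr)^{(m+n)/2}\le\|w\|(p\cM)^{(m+n)/2}.
\]
The condensate contains at most $3N_0$ particles before and after the action of $X$. So $u^{(k)}$ contributes at most $3^{|k|/2}$. The final value of $y$ is $\zeta-h\cN-kh$, which is at most $Cp\cM^{1/2}$ in modulus. Also, $h^a\le\cM^a$. Different joint eigenspaces have orthogonal images under $X$, and the first inequality in \eqref{eval} follows.

For the second inequality we use a commutator argument of the type employed in \cite{BBCS,BPS}. With $\hat\varrho_q=\sum_j\hat b^\dagger_{j-q}\hat b_j$ one has
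\[
\hat H'=\sum_j|j|^2\hat b_j^\dagger\hat b_j+\frac{\omega h}2\sum_{q\ne0}v_q(\hat\varrho_q^\dagger\hat\varrho_q-\hat N)\ge\cN-C_0 .
\]
Let us put
\[
E=\epsilon^2N_0+p+1,\qquad\Lambda=\cN+E,\qquad A=\hat H'+C_0+E,\qquad f_k=\|\Lambda^{k/2}P_\epsilon\| .
\]
Then $A\ge\Lambda$, and $\|AP_\epsilon\|\le CE$. For $1\le k\le p$, $F=\Lambda^{k/2}$ and a unit vector $\psi=P_\epsilon\psi$,
\begin{equation}\label{IMS}
\|\Lambda^{(k+1)/2}\psi\|^2\le\langle F\psi,AF\psi\rangle=\operatorname{Re}\langle F^2\psi,A\psi\rangle-\frac12\langle\psi,[F,[F,A]]\psi\rangle .
\end{equation}
The first term is at most $CEf_{k+1}f_{k-1}$, because $A\psi$ is in the range of $P_\epsilon$.

By \eqref{V}, the terms of $A$ that do not commute with $\cN$ change it by at most two. They are bounded by $C(\cN+1)$, since $h\cN\le2$. As $k\le E$, such a change alters $F$ by at most $Ck\Lambda^{k/2-1}$. The second term in \eqref{IMS} is therefore at most $Ck^2f_{k-1}^2$. Thus
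\[
f_{k+1}^2\le CEf_{k+1}f_{k-1}+CE^2f_{k-1}^2,
\]
which gives $f_{k+1}\le CEf_{k-1}$. Starting from $f_0\le1$, and using H\"older's inequality for odd $p$, we get $f_p\le(CE)^{p/2}$. Finally, $\cM\le h\Lambda$ for $|\zeta|\le\epsilon$, and $hE\le Cp\epsilon^2$. This proves the second inequality in \eqref{eval}.

\section*{Appendix~C}
Let $T$ be an anti-Hermitian neutral regular polynomial with weights at least two. Throughout this appendix $\hat N\le2N_0$, and constants may depend on $T$, $A$, $R$ and $p$.

Each monomial of $T$ changes $\cN$ by a bounded amount and is bounded by $C\cM$. Such a change alters $\cM^p$ by at most $Ch\cM^{p-1}$, since $\cM\ge h$. Hence
\[
|\langle\psi,[\cM^p,T/h]\psi\rangle|\le C\langle\psi,\cM^p\psi\rangle ,
\]
and Gr\"onwall's lemma gives
\begin{equation}\label{gron}
\|\cM^{p/2}e^{\tau T/h}\psi\|\le C\|\cM^{p/2}\psi\|,\qquad|\tau|\le1 .
\end{equation}

Let $A$ be a polynomial of charge $0$ or $1$, or the sum of $K$ and a neutral polynomial. Put $A_\tau=(e^{-\tau\ad T}A)^{\le R}$. Then
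\[
E_\tau=\partial_\tau A_\tau+\{T,A_\tau\}
\]
is a polynomial whose weights lie in a fixed finite range above $R$. Its norm $\|E_\tau\|_*$ is bounded uniformly for $0\le\tau\le1$. At fixed $\hat N$ the operator $T$ and its commutator with $K$ are bounded, so $e^{\tau T/h}$ preserves the domain of $K$. Differentiating $e^{\tau T/h}A_\tau e^{-\tau T/h}$, we get
\[
A_1-e^{-T/h}A^{\le R}e^{T/h}=\int_0^1e^{(\tau-1)T/h}E_\tau e^{(1-\tau)T/h}d\tau .
\]
Let us apply \eqref{eval}, \eqref{gron} and $\cM\le4$ to this integral and to $A-A^{\le R}$. The result is
\begin{equation}\label{egorov}
\bigl\|\bigl(e^{-T/h}Ae^{T/h}-(e^{-\ad T}A)^{\le R}\bigr)\psi\bigr\|\le C\|\cM^{(R+1)/2}\psi\| .
\end{equation}

\section*{Appendix~D}
Let $v_q=1$ for $|q|\le1$, $v_q=0$ otherwise, and $\omega=3/2$. There is one group, $\Sigma_1=\{|j|=1\}$, on which $\gamma_j=2$. All other frequencies equal $|j|^2$. For a unit lattice vector $e$ we thus have $\gamma_{2e}=2\gamma_e=4$.

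Let us take $\delta_n=1$ and $R=3$. Since all $\Omega$ are integers, $Z_3$ commutes with $H_0$. Consider the space $\mathcal E$ of states with $\hat N=N_0$, an integer, and $H_0/h=4$. It is invariant under $\hat H_3$, and for large $N_0$ it is identified with a fixed finite-dimensional space of excitations. On it, $y=O(h)$, and therefore
\[
N_0Z_3=\beta\mathcal A+O(\beta^2).
\]
The Hermitian matrix $\mathcal A$ is independent of $N_0$ and comes from the terms with three legs.

The map $\ad B$ preserves the parity of the number of legs. So these terms are obtained by inserting \eqref{rot} into the cubic part of \eqref{V}. Using $v_{2e}=d_{2e}=0$, one finds that the coefficient of $z_e^{\dagger2}z_{2e}$ is $\omega c_e(c_e-d_e)>0$. Let $\psi\in\mathcal E$ be the state with one excitation of momentum $2e$. Then $K_1\psi=0$, whereas $\mathcal A\psi$ has a nonzero component with two excitations of momentum $e$. Hence, for a small fixed $\tau>0$,
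\[
\theta=\langle e^{-i\tau\mathcal A}\psi,\,h^{-1}K_1e^{-i\tau\mathcal A}\psi\rangle
\]
is positive and independent of $N_0$.

Now let $\epsilon^2N_0=5$ and $t=\tau/\beta$. By \eqref{errH},
\[
\|(\hat H'-4-e_B)\hat U\psi\|\le C\beta .
\]
Since $e_B\le0$, the vector $\psi'=P_\epsilon\hat U\psi$ differs from $\hat U\psi$ by $O(\beta)$. By \eqref{dyn}, up to a phase,
\[
e^{-i\hat Ht}\psi'=\hat Ue^{-i\tau\mathcal A}\psi+O(\beta).
\]
By \eqref{egorov}, $\hat U^\dagger\hat J_1\hat U=h^{-1}K_1+O(\beta)$ on $\mathcal E$. Moreover, $\hat J_1$ is bounded uniformly in $N_0$ both on $\hat U\mathcal E$ and on the range of $P_\epsilon$. Therefore
\[
\langle\psi',(\hat J_1(t)-\hat J_1)\psi'\rangle=\theta+O(\beta).
\]
On the other hand, $\epsilon^3N_0=O(\beta)$ and $t=\sqrt5\,\tau/\epsilon$. So \eqref{mainA} with $r\ge2$ is false at this density.

\end{document}
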